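\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\term}[1]{\textit{\textbf{#1}}}
\newcommand{\one}{\mathbf 1}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Projections from the bidual]{Bounded $uo$-completeness and projections from the bidual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A monotonically complete Banach lattice whose order continuous dual separates points is complemented in its bidual. We show that the assumption on the dual cannot be removed: there is a monotonically complete Banach lattice with a Fatou norm which is not isomorphic to a complemented subspace of any dual Banach space. We then prove that a Banach lattice which admits a contractive projection from its bidual admits a positive contractive one. In both proofs, bounded $uo$-completeness takes the place of weak$^*$ compactness.
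\end{abstract}

\maketitle

\section{Introduction}
This paper has two parts. The first asks whether monotone completeness forces a Banach lattice to be complemented in its bidual. This is true for function spaces over a $\sigma$-finite measure and for $C(K)$-spaces. We establish a diagonalization principle for projections and use it to show that the general answer is negative. The counterexample has a Fatou norm and admits no bounded projection from its bidual, positive or not (Corollary~\ref{main}).

The second part concerns projections of norm one. A Banach lattice has \term{property (P)} if it is the range of a positive contractive projection on its bidual. This is a standard hypothesis in the theory of regular operators; see \cite{Sch74}. A contractive projection from the bidual need not itself be positive, as one sees from the projection onto $\ell_1$ induced by the predual $\{x\in c:\lim_n x_n=-x_1\}$. We prove that a positive contractive projection can nevertheless always be found (Theorem~\ref{P}), so that property (P) depends only on the underlying Banach space. We also show that a positive projection of norm arbitrarily close to one does not guarantee an equivalent lattice norm with property (P).

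The method comes from M.A.~Taylor's paper \cite{Tay18}. There, norm bounded nets are recognized as $uo$-Cauchy by passing to the universal completion, and completeness of the lattice brings their limits back, with no use of order continuous functionals. We apply this to the averages of a projection over changes of sign. Such averages would normally be handled by weak$^*$ compactness, which our spaces lack.

\subsection{Notation}
All spaces are real. We regard a Banach lattice $X$ as a sublattice of $X^{**}$, and as an order dense sublattice of its universal completion $X^u$. A norm bounded increasing net in $X_+$ converges weak$^*$ to its supremum in $X^{**}$. We call $X$ \term{monotonically complete} if every such net has a supremum in $X$; this implies order completeness. The norm is \term{Fatou} if $0\le x_\alpha\uparrow x$ implies $\|x\|=\sup\|x_\alpha\|$.

A net $(x_\alpha)$ \term{$uo$-converges} to $x$ if $|x_\alpha-x|\wedge u$ is order null for each $u\in X_+$. The lattice $X$ is \term{boundedly $uo$-complete} if all norm bounded $uo$-Cauchy nets in $X$ have $uo$-limits in $X$. By \cite[Theorem 3.2]{GTX}, a net in $X$ is $uo$-null in $X$ iff it is $uo$-null in $X^u$. In particular, a net in $X$ which order converges in $X^u$ is $uo$-Cauchy in $X$. The following is proved in \cite[Section 2]{Tay18}; see \cite{Bil26} for quantitative versions.

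\begin{theorem}[Taylor]\label{taylor}
For Banach lattices, bounded $uo$-completeness and monotone completeness are equivalent.
\end{theorem}

If $X$ is order complete with a Fatou norm, its unit ball is closed under $uo$-limits. Indeed, if $x_\alpha\xrightarrow{uo}x$, then $\inf_{\beta\ge\alpha}(|x_\beta|\wedge|x|)\uparrow|x|$.

A band projection $V$ on $X$ extends to band projections on $X^u$ and, by taking second adjoints, on $X^{**}$. We denote all three by $V$. A \term{partition} is a finite family $\pi$ of pairwise disjoint band projections on $X$ with sum $I$. Each \term{change of sign} $g=\sum_{V\in\pi}\pm V$ is an isometry of both $X$ and $X^{**}$, and $g^2=I$.

Finally, suppose that $i:X\to Y^*$ and $R:Y^*\to X$ are bounded operators with $Ri=I$. If $\rho:Y^{***}\to Y^*$ is the restriction map, then
\begin{equation}\label{dual}
R\rho\, i^{**}:X^{**}\to X
\end{equation}
is a projection onto $X$ of norm at most $\|R\|\|i\|$. For other terminology we follow \cite{MN91}.

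\section{Complementation of boundedly $uo$-complete lattices}
Monotone completeness is known to produce a projection from the bidual under additional assumptions. The main result of this kind goes back to G.Ya.~Lozanovskii \cite{Loz68} and can be read from \cite[Theorem 2.4.22]{MN91}. If the order continuous dual of a monotonically complete Banach lattice separates points, then there is a positive projection from the bidual, and it is contractive when the norm is Fatou. Without order continuous functionals, property (P) still holds for order complete $C(K)$-spaces. More generally, R.~Haydon \cite{Hay77} showed that it holds for monotonically complete lattices with a Fatou norm and Cartwright's splitting property.

Theorem~\ref{taylor} removed the same assumption on the order continuous dual from \cite[Proposition 3.1]{GLX}. The corresponding question for Lozanovskii's theorem is the following; we know of no earlier answer to it.

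\begin{question}\label{Q}
Let $X$ be a monotonically complete Banach lattice with a Fatou norm. Does $X$ have property (P)? Is $X$ at least complemented in $X^{**}$?
\end{question}

Both answers are negative. We first show how to improve a given projection. Taking the diagonal of a regular operator is a classical device \cite{Sch80}; here it is carried out in $X^u$.

\begin{proposition}\label{diag}
Let $X$ be a boundedly $uo$-complete Banach lattice with a Fatou norm, and let $Q$ be a bounded projection from $X^{**}$ onto $X$. Suppose that, for every $x\in X_+$, the set $\{Q\xi:\xi\in X^{**},\ |\xi|\le x\}$ is order bounded in $X^u$. Then there is a positive projection $P$ from $X^{**}$ onto $X$ with $\|P\|\le\|Q\|$ and $PV=VP$ for every band projection $V$ on $X$.
\end{proposition}
\begin{proof}
By Theorem~\ref{taylor}, $X$ is monotonically complete. Let $J$ be the ideal generated by $X$ in $X^{**}$. For a linear map $T:J\to X^u$ and a partition $\pi$, put $T_\pi=\sum_{V\in\pi}VTV$, and direct the partitions by refinement. If $T\ge0$ and $\xi\in J_+$, then $(T_\pi\xi)_\pi$ is positive and decreasing, so it order converges in $X^u$. By hypothesis, $Q:J\to X^u$ is order bounded, hence a difference of two positive maps. Thus $(Q_\pi\xi)_\pi$ is $uo$-Cauchy in $X$ for each $\xi\in J$.

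The operator $Q_\pi$ is the average of $gQg$ over the changes of sign $g$ associated with $\pi$. Hence $\|Q_\pi\xi\|\le\|Q\|\|\xi\|$. By bounded $uo$-completeness, $(Q_\pi\xi)$ has a $uo$-limit $D\xi\in X$, and $\|D\xi\|\le\|Q\|\|\xi\|$ since the norm is Fatou. The map $D$ is linear and is the identity on $X$. It commutes with each band projection $V$, because $Q_\pi$ does so whenever $\pi$ refines $\{V,I-V\}$.

Fix $\xi\in J_+$. The set $\{D\eta:|\eta|\le\xi\}$ is upward directed. Indeed, if $|\eta_1|,|\eta_2|\le\xi$ and $V$ projects onto the band generated by $(D\eta_1-D\eta_2)^+$, then $\eta=V\eta_1+(I-V)\eta_2$ satisfies $|\eta|\le\xi$ and $D\eta=D\eta_1\vee D\eta_2$. The set contains $0$ and is norm bounded, so it has a supremum in $X$, of norm at most $\|Q\|\|\xi\|$. Therefore the modulus $|D|:J\to X$ exists and has norm at most $\|Q\|$. It also commutes with band projections.

The restriction $H$ of $|D|$ to $X$ is positive and band preserving, so it lies in the center of $X$; see \cite[Section 3.1]{MN91}. As $H\ge I$, it has an inverse in the center, and $0\le H^{-1}\le I$. Put $P_0=H^{-1}|D|$, and for $\xi\in X^{**}_+$ define
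$$P\xi=\sup\{P_0\eta:\eta\in J,\ 0\le\eta\le\xi\}.$$
This is again the supremum of a norm bounded directed set, so it exists in $X$ and has norm at most $\|Q\|\|\xi\|$. The Riesz decomposition property shows that $P$ is additive on $X^{**}_+$. Its linear extension is the identity on $X$ and commutes with band projections.
\end{proof}

Our counterexample consists of functions on the edges of the graph $G_0$ of A.S.~Kechris, S.~Solecki and S.~Todor\v{c}evi\'c \cite{KST}.

\begin{example}\label{XE}
Let $\mathbb N=\{0,1,\dots\}$ and $C=\{0,1\}^{\mathbb N}$. For a finite binary word $t$, let $[t]$ be the cylinder of points of $C$ which begin with $t$. Choose words $s_n$ of length $n$ so that every finite word is an initial segment of some $s_n$. Let $\tau_n:C\to C$ change the digit $v(n)$ of $v\in C$ and leave the other digits fixed. Then $\tau_n[s_n]=[s_n]$. The edges of $G_0$ of \term{level $n$} are the pairs $\{v,\tau_nv\}$ with $v\in[s_n]$.

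Let $E$ be an ideal of $\mathbb R^{\mathbb N}$ with a complete lattice norm, such that the unit vectors have norm one and the unit ball is closed under pointwise convergence. Put
$$a_k(E)=\inf\{\|\one_A\|_E:A\subseteq\mathbb N,\ |A|=k\}.$$
Consider sequences $x=(x_n)$ of Borel functions on $C$, identified modulo meager sets, such that
$$x_n=0\ \text{ off }[s_n]\qquad\text{and}\qquad x_n\circ\tau_n=x_n.$$
Let $\|x\|$ be the least $c\in[0,\infty]$ for which $\|(x_n(v))_n\|_E\le c$ for all $v$ outside a meager set. Define $X_E=\{x:\|x\|<\infty\}$, with the coordinatewise order. An absolutely convergent series in $X_E$ converges in $E$, uniformly outside a meager set, so $X_E$ is a Banach lattice.

We check that $X_E$ is monotonically complete with a Fatou norm. The Borel subsets of $C$ modulo meager sets form a complete Boolean algebra with the countable chain condition. Hence the lattice of bounded Borel functions modulo meager sets is order complete and has the countable sup property. Given an upward directed set in the positive unit ball of $X_E$, we may therefore extract an increasing sequence which has the same supremum in every coordinate. The pointwise limit of this sequence is the supremum of the set in $X_E$. It has norm at most one because the unit ball of $E$ is pointwise closed.
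\end{example}

The next lemma says that finitely many levels of edges can be shared out among their endpoints, at most one edge to each point, while nothing comparable can be done for all levels by Borel sets. Part (ii) is the Baire category argument of \cite{KST}.

\begin{lemma}\label{graph}\leavevmode
\begin{enumerate}
\item For each $m$ there are pairwise disjoint clopen sets $H_{n,m}$, $n<m$, such that $[s_n]$ is the disjoint union of $H_{n,m}$ and $\tau_nH_{n,m}$.
\item If $M_n$ are Borel sets with $M_n\cup\tau_nM_n=[s_n]$ for all $n$, then the set of points lying in infinitely many $M_n$ is not meager.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Join two words of length $m$ by an edge of level $n<m$ if both begin with $s_n$ and they differ only in the next digit. The graph for $m+1$ consists of two copies of the graph for $m$, joined by one edge. By induction, each of these graphs is a tree. Choose a root, and assign every edge to its endpoint farther from the root. No word receives more than one edge. Let $H_{n,m}$ be the union of the cylinders $[w]$ over the words $w$ which receive an edge of level $n$.

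(ii) Otherwise $C\setminus\bigcup_{n\ge m}M_n$ is nonmeager for some $m$. It is then comeager in a cylinder $[t]$, and we may take $t$ of length at least $m$. Choose $n$ such that $s_n$ extends $t$. Then $n\ge m$ and $M_n\subseteq[t]$, so $M_n$ is meager. Hence so is $[s_n]=M_n\cup\tau_nM_n$, contrary to Baire's theorem.
\end{proof}

\begin{theorem}\label{lower}
Every bounded projection $Q$ from $X_E^{**}$ onto $X_E$ satisfies
$$\|Q\|\ge\tfrac12\sup_k a_k(E).$$
\end{theorem}
\begin{proof}
Write $X=X_E$. Let $u_n\in X$ have $n$-th coordinate $\one_{[s_n]}$ and all other coordinates zero. The $u_n$ are disjoint, so they have a supremum in $X^u$, and this supremum dominates the unit ball of $X$. By Theorem~\ref{taylor} and Proposition~\ref{diag}, there is a positive projection $P$ from $X^{**}$ onto $X$ which commutes with band projections and has $\|P\|\le\|Q\|$.

For $n<m$ and $i\in\{0,1\}$, put $N^i_{n,m}=\{v\in H_{n,m}:v(n)=i\}$. Let $h^i_{n,m}\in X$ have as its $n$-th coordinate the indicator of $N^i_{n,m}\cup\tau_nN^i_{n,m}$, and all other coordinates zero. By Lemma~\ref{graph}(i), $h^0_{n,m}+h^1_{n,m}=u_n$. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$, and define
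$$\xi^i_n=\operatorname*{w^*\text{-}lim}_{m\to\mathcal U}h^i_{n,m}\in X^{**}.$$
Then $P\xi_n^0$ and $P\xi_n^1$ are positive and add up to $u_n$. Choose Borel $\tau_n$-invariant representatives $\theta^0_n,\theta^1_n\ge0$ of their $n$-th coordinates such that $\theta_n^0+\theta_n^1=\one_{[s_n]}$ everywhere. Put
$$M_n=\{v\in[s_n]:\theta_n^{v(n)}(v)\ge\tfrac12\}.$$
For $v\in[s_n]$, at least one of $v$ and $\tau_nv$ belongs to $M_n$. Thus Lemma~\ref{graph}(ii) applies.

Fix $k\ge1$. As there are only countably many finite subsets of $\mathbb N$, there is a set $A$ with $|A|=k$ for which $M=\bigcap_{n\in A}M_n$ is nonmeager. Choose a word $t$ of length greater than $\max A$ such that $U=[t]$ meets $M$ in a nonmeager set. For $n\in A$ we have $U\subseteq[s_n]$, and the digit $v(n)$ has a constant value $i_n$ on $U$. Let $V_n$ be the band projection which multiplies the $n$-th coordinate by $\one_{U\cup\tau_nU}$ and annihilates the other coordinates. For $m>\max A$, set
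$$y_m=\sum_{n\in A}V_nh^{i_n}_{n,m}.$$
For $n\in A$, the $n$-th coordinate of $y_m$ is the indicator of
$$(U\cap H_{n,m})\cup\tau_n(U\cap H_{n,m}).$$
These sets are pairwise disjoint as $n$ ranges over $A$. Indeed, the $H_{n,m}$ are pairwise disjoint, and so are the cylinders $U$ and $\tau_nU$, $n\in A$. Hence $\|y_m\|\le1$.

The weak$^*$ limit of $(y_m)$ along $\mathcal U$ is $\xi=\sum_{n\in A}V_n\xi_n^{i_n}$, so $\|\xi\|\le1$. On the other hand,
$$P\xi=\sum_{n\in A}V_nP\xi^{i_n}_n.$$
On the nonmeager set $U\cap M$, every coordinate of $P\xi$ with index in $A$ is at least $\frac12$. Therefore $\|P\|\ge\|P\xi\|\ge\frac12a_k(E)$.
\end{proof}

We can now answer Question~\ref{Q}.

\begin{corollary}\label{main}
For every $1\le p<\infty$ there is a $p$-convex, monotonically complete Banach lattice with a Fatou norm which is not complemented in its bidual. It is not isomorphic to a complemented subspace of any dual Banach space.
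\end{corollary}
\begin{proof}
The lattice $X_{\ell_p}$ inherits $p$-convexity from $\ell_p$ pointwise, and $a_k(\ell_p)=k^{1/p}$. Apply Theorem~\ref{lower} and \eqref{dual}.
\end{proof}

\begin{remark}
The case $p=\infty$ must be excluded. A monotonically complete AM-space has a strong unit, namely the supremum of its unit ball. It is therefore isomorphic to an order complete $C(K)$-space, which is complemented in every superspace.

Even these spaces can fail property (P) after a Fatou renorming. Let $E$ be $\ell_\infty$, normed by the supremum of the sums of $k$ of the moduli of the coordinates. Then $X_E$ has a strong unit and is order complete, but every projection from its bidual has norm at least $k/2$.
\end{remark}

\section{Contractive projections from the bidual}
In this section we show that positivity can be dropped from the definition of property (P). The lattice $X$ is arbitrary; in particular, we assume neither order completeness nor the existence of order continuous functionals. Our task is to verify the hypotheses of Proposition~\ref{diag}. We start with a lattice inequality satisfied by all contractive projections.

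\begin{lemma}\label{ineq}
Let $Q$ be a contractive projection from $X^{**}$ onto $X$. Then
$$\big\||Q\eta|+t\big\|\le\big\||\eta|+t\big\|\qquad(\eta\in X^{**},\ t\in X_+).$$
\end{lemma}
\begin{proof}
Put $a=Q\eta$ and $b_n=2(t\wedge na^+)-t$. Then $b_n\in X$ and $|b_n|\le t$. The sequence $(b_n)$ converges weak$^*$ to $b=Wt-(I-W)t$, where $W$ is the projection of $X^{**}$ onto the band generated by $a^+$. Since $|a+b|=|a|+t$, weak$^*$ lower semicontinuity of the norm gives
$$\big\||a|+t\big\|\le\liminf_n\|a+b_n\|=\liminf_n\|Q(\eta+b_n)\|\le\big\||\eta|+t\big\|.\qedhere$$
\end{proof}

\begin{proposition}\label{levi}
If there is a contractive projection $Q$ from $X^{**}$ onto $X$, then $X$ is monotonically complete and its norm is Fatou.
\end{proposition}
\begin{proof}
Let $0\le x_\alpha\uparrow$ with $\|x_\alpha\|\le1$. Let $\xi$ be the supremum of this net in $X^{**}$, and put $z=Q\xi$. As $\|z\|\le1$, it is enough to prove that $z=\sup x_\alpha$ in $X$.

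Fix $\beta$. Suppose that $v\in X_+$ and $\varepsilon\in\{-1,1\}$ satisfy
\begin{equation}\label{v}
v\le\big(\varepsilon(x_\gamma-z)\big)^+\qquad\text{for all }\gamma\ge\beta.
\end{equation}
We claim that $v=0$. Let $n\in\mathbb N$ and $\gamma\ge\beta$. By \eqref{v}, $v$ is disjoint from $(\varepsilon(x_\gamma-z))^-$, and so
$$|z-x_\gamma-\varepsilon nv|=|\varepsilon(x_\gamma-z)+nv|\ge(n+1)v.$$
Apply Lemma~\ref{ineq} with $\eta=\xi-x_\gamma-\varepsilon nv$ and $t=x_\gamma-x_\beta$. Since $|\eta|\le\xi-x_\gamma+nv$, we obtain
$$\|(n+1)v+x_\gamma-x_\beta\|\le\|nv+\xi-x_\beta\|.$$
Passing to the weak$^*$ limit in $\gamma$ yields
$$\|(n+1)v+\xi-x_\beta\|\le\|nv+\xi-x_\beta\|.$$
By induction, $n\|v\|\le\|\xi-x_\beta\|$ for every $n$, which proves the claim.

Taking $\varepsilon=1$ and $v=(x_\beta-z)^+$ shows that $z\ge x_\beta$. If $u\in X$ is any upper bound of the net, taking $\varepsilon=-1$ and $v=(z-u)^+$ shows that $z\le u$.
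\end{proof}

\begin{proposition}\label{bounded}
Let $Q$ be a contractive projection from $X^{**}$ onto $X$, and let $x\in X_+$. Then $\{Q\xi:|\xi|\le x\}$ is order bounded in $X$.
\end{proposition}
\begin{proof}
By Proposition~\ref{levi}, $X$ is monotonically complete. It therefore suffices to show that $\|u\|\le3\|x\|$ whenever $u=\bigvee_{k=1}^nQ\xi_k$ for a finite symmetric set $\{\xi_1,\dots,\xi_n\}$ with $|\xi_k|\le x$. Note that $u\ge0$.

As $X$ is order complete, there is a partition $V_1,\dots,V_n$, possibly with zero terms, such that $u=\sum_kV_kQ\xi_k$. Put $y=u+x$, and choose $\varphi\in X^*_+$ with $\|\varphi\|\le1$ and $\varphi(y)=\|y\|$. Define functionals on $X^{**}$ by $\psi_k(\eta)=\varphi(V_kQ\eta)$.

Let $g=\sum_k\varepsilon_kV_k$ be a change of sign. The functional $\chi(\eta)=\varphi(gQg\eta)$ has norm at most one, and $\chi(y)=\|y\|$. Hence $|\chi|(y)\le\chi(y)$, so $\chi^-(y)=0$. Consequently, $\chi$ is positive on the ideal generated by $y$ in $X^{**}$.

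Fix $j$, and let $J_j$ be the ideal generated by $V_jx$ in $X^{**}$. If $\varepsilon_j=1$, then $g$ is the identity on $J_j$, and we obtain
$$\psi_j+\sum_{k\ne j}\varepsilon_k\psi_k\ge0\quad\text{on }J_j.$$
This holds for all choices of the remaining signs. In the order dual of $J_j$ we therefore have $\sum_{k\ne j}|\psi_k|\le\psi_j$, and hence $\sum_k|\psi_k|\le2\psi_j$. Taking the modulus of a functional commutes with restriction to an ideal. Since $\psi_j(V_jx)=\varphi(V_jx)$, it follows that
$$\varphi(u)=\sum_k\psi_k(\xi_k)\le\sum_j\sum_k|\psi_k|(V_jx)\le2\sum_j\varphi(V_jx)=2\varphi(x).$$
Thus $\|u\|\le\|y\|=\varphi(u)+\varphi(x)\le3\|x\|$.
\end{proof}

Proposition~\ref{levi} is strictly isometric, as the next example shows. M.~Elliott constructed a weakly Fatou Banach lattice with no equivalent Fatou norm, answering a question of D.H.~Fremlin; see \cite{ATT}. Like the examples in that line of work, ours makes the norm grow under iterated order limits. The additional feature is a positive projection from the bidual.

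\begin{example}\label{renorm}
For every $r>1$ there is a Banach lattice $X$ which is the range of a positive projection of norm at most $r$ on $X^{**}$, but which has no equivalent Fatou lattice norm. By Proposition~\ref{levi}, no equivalent lattice norm makes $X$ contractively complemented in its bidual.

Let $\Omega$ be a separable extremally disconnected compact space without isolated points, such as the Gleason cover of $C$. Let $S=\{p_0,p_1,\dots\}$ be dense in $\Omega$. By restriction, $C(\Omega)$ is an order complete sublattice of $\ell_\infty(S)$ containing $\one$. Kantorovich's extension theorem gives a positive projection $L$ from $\ell_\infty(S)$ onto $C(\Omega)$.

For finite sequences $t$ of natural numbers, define $F_\emptyset=\{p_0\}$ and $F_{t*i}=\{p_0,\dots,p_i\}$, where $t*i$ is $t$ followed by $i$. Put $U_\emptyset=\Omega$. Given a clopen set $U_t$, choose increasing clopen sets $U_{t*i}\subseteq U_t\setminus F_t$ which cover $S\cap(U_t\setminus F_t)$. Their union is dense in $U_t$, so $\one_{U_{t*i}}\uparrow\one_{U_t}$ in $C(\Omega)$.

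Fix $n\ge1$, and write $|t|$ for the length of $t$. Let $\Gamma\subseteq\ell_\infty(S)$ consist of $0$ and the functions
$$f_t=r^{|t|-n}\one_{U_t}\quad(|t|\le n),\qquad f'_t=r^{|t|+1-n}\one_{U_t\setminus F_t}\quad(|t|<n).$$
The countable set $\Gamma$ is pointwise compact. Indeed, any sequence of distinct indices has a subsequence whose terms extend $s*i_k$, for a fixed $s$ and some $i_k\to\infty$. We have $f_{s*i}\to f'_s$ pointwise, while all the other functions indexed by $s*i$ or by its extensions vanish on $F_{s*i}$.

Let $B$ be the set of $f\in\ell_\infty(S)$ such that $|f|\le\sum_{\gamma\in\Gamma}c_\gamma\gamma$ for some probability vector $(c_\gamma)$. The probability measures on $\Gamma$ form a weak$^*$ compact set, so $B$ is pointwise compact. It is also convex and solid, and it contains $r^{-n}\one$ and is bounded by $\one$. Hence $B$ is the unit ball of an equivalent dual lattice norm on $\ell_\infty(S)$. Call the resulting space $Z_n$, and let $X_n$ be its sublattice $C(\Omega)$.

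Since $Lf_t=f_t$ and $Lf'_t\le rf_t$, the projection $L:Z_n\to X_n$ has norm at most $r$. Every member of $\Gamma$ is at most $r^{-n}$ at $p_0$, so $\|\one\|_{X_n}\ge r^n$.

Let $X$ be the $\ell_\infty$-sum of the $X_n$. It is the range of a positive projection of norm at most $r$ on the $\ell_\infty$-sum of the $Z_n$, which is a dual Banach lattice. Formula \eqref{dual} gives the required projection from $X^{**}$. Suppose that $N$ is a Fatou lattice norm on $X$ with $N\le\|\cdot\|\le cN$. In the summand $X_n$ we have $N(\one_{U_t})\le1$ when $|t|=n$. The Fatou property passes this estimate successively to all shorter $t$, so $N(\one)\le1$. Thus $c\ge r^n$ for every $n$, which is impossible.
\end{example}

We have not settled the following two questions.

\begin{question}
Suppose that a monotonically complete Banach lattice is complemented in its bidual. Is it complemented by a positive projection?
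\end{question}

\begin{question}
Can the space of Example~\ref{renorm} be made contractively complemented in its bidual by an equivalent norm which is not a lattice norm?
\end{question}

Our last theorem assembles the results on contractive projections.

\begin{theorem}\label{P}
For a Banach lattice $X$, the following are equivalent:
\begin{enumerate}
\item $X$ has property (P);
\item $X$ is linearly isometric to a contractively complemented subspace of a dual Banach space;
\item there is a contractive projection from $X^{**}$ onto $X$;
\item there is a positive contractive projection from $X^{**}$ onto $X$ which commutes with every band projection of $X$.
\end{enumerate}
These conditions imply that $X$ is boundedly $uo$-complete with a Fatou norm, and the converse implication is false.
\end{theorem}
\begin{proof}
The implications (iv)$\Rightarrow$(i)$\Rightarrow$(ii) are immediate, and (ii)$\Rightarrow$(iii) follows from \eqref{dual}.

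(iii)$\Rightarrow$(iv): By Proposition~\ref{levi} and Theorem~\ref{taylor}, $X$ is boundedly $uo$-complete with a Fatou norm. Proposition~\ref{bounded} supplies the remaining hypothesis of Proposition~\ref{diag}, which gives the desired projection.

The converse fails by Corollary~\ref{main} and Theorem~\ref{taylor}.
\end{proof}

\begin{remark}
In particular, a Banach lattice which is isometric to a dual Banach space has property (P), whether or not its positive cone is weak$^*$ closed. Property (P) also passes from a Banach lattice to any Banach lattice that is linearly isometric to one of its contractively complemented subspaces. No relation between the two orders is needed.
\end{remark}

\begin{thebibliography}{Loz68}

\bibitem[ATT]{ATT}
A.~Avil\'es, M.A.~Taylor and P.~Tradacete, \emph{Order closure, order adherence and Fatou norms}, arXiv:2609.06689.

\bibitem[Bil26]{Bil26}
E.~Bilokopytov, \emph{Variants of order semicontinuity in Banach lattices}, arXiv:2609.03070.

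\bibitem[GLX]{GLX}
N.~Gao, D.H.~Leung and F.~Xanthos, \emph{Duality for unbounded order convergence and applications}, Positivity \textbf{22} (2018), 711--725.

\bibitem[GTX]{GTX}
N.~Gao, V.G.~Troitsky and F.~Xanthos, \emph{Uo-convergence and its applications to Ces\`aro means in Banach lattices}, Israel J. Math. \textbf{220} (2017), 649--689.

\bibitem[Hay77]{Hay77}
R.~Haydon, \emph{Injective Banach lattices}, Math. Z. \textbf{156} (1977), 19--47.

\bibitem[KST]{KST}
A.S.~Kechris, S.~Solecki and S.~Todor\v{c}evi\'c, \emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

\bibitem[Loz68]{Loz68}
G.Ya.~Lozanovskii, \emph{On projections in certain Banach lattices} (Russian), Mat. Zametki \textbf{4} (1968), 41--44.

\bibitem[MN91]{MN91}
P.~Meyer-Nieberg, \emph{Banach Lattices}, Springer, Berlin, 1991.

\bibitem[Sch74]{Sch74}
H.H.~Schaefer, \emph{Banach Lattices and Positive Operators}, Springer, Berlin, 1974.

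\bibitem[Sch80]{Sch80}
A.R.~Schep, \emph{Positive diagonal and triangular operators}, J. Operator Theory \textbf{3} (1980), 165--178.

\bibitem[Tay18]{Tay18}
M.A.~Taylor, \emph{Completeness of unbounded convergences}, Proc. Amer. Math. Soc. \textbf{146} (2018), 3413--3423.

\end{thebibliography}

\end{document}
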